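\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\M}{{\cal M}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dnorm}[1]{\left\|#1\right\|^\ast}
\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{\bf A short proof of Perera's perturbation theorem for nonhomogeneous critical growth problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Perera's general perturbation theorem on pairs of solutions of nonhomogeneous operator equations. Both solutions come from one lemma: a homotopy that carries the boundary of a generalized half ball to either side of a small sphere must cross that sphere in a set of large index. The proof uses the deformation lemma and three basic properties of the Fadell--Rabinowitz index. It needs no cohomological linking, no cohomology of sublevel sets, and no eigenvalue theory. The application to the critical $p$-Laplacian is included.
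\end{abstract}

\section{Introduction}

Let $\Omega \subset \R^N$, $N \ge 3$, be a bounded domain and let $2^\ast = 2N/(N-2)$. A well-known result of Tarantello \cite{T} gives two solutions of
\begin{equation} \label{semi}
\left\{\begin{aligned}
- \Delta u & = \lambda u + |u|^{2^\ast - 2}\, u + h(x) && \text{in } \Omega\\
u & = 0 && \text{on } \partial \Omega
\end{aligned}\right.
\end{equation}
when $\lambda = 0$ and $h \ne 0$ is small. Cao and Zhou \cite{CZ} treated $\lambda$ between $0$ and the first Dirichlet eigenvalue. Larger values of $\lambda$ were reached by Perera \cite{P24}, with the following result.

\begin{theorem}[\cite{P24}] \label{thm:semi}
Let $\lambda > 0$. Suppose that $N \ge 5$, or that $N = 4$ and $\lambda$ is not a Dirichlet eigenvalue of $-\Delta$. Then \eqref{semi} has two nontrivial solutions whenever $h \ne 0$ is small enough in $L^{2N/(N+2)}(\Omega)$.
\end{theorem}

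Perera derived this, and its analogues for $p$-Laplacian, Hardy--Sobolev, fractional, and $(p,q)$-Laplacian problems, from a general perturbation theorem \cite[Theorem 2.1]{P24}. That theorem has since been applied to systems by Gloss et al.\ \cite{GRMP}. Our purpose is to give it a simpler proof (see Theorem \ref{thm:main}).

The proof in \cite{P24}, the only one we know of, is a reduction to the critical point theorem \cite[Theorem 1.1]{P21}, by way of a formula for the index of sublevel sets of the Rayleigh quotient \cite[Theorem 4.6]{PAO}. The work is done in \cite{P21}. There one starts from a cohomological linking in dimension $k-1$ \cite[Proposition 3.26]{PAO} and lifts it to dimension $k$ by excision and exact sequences. Two further diagram chases, one using the contractibility of the unit sphere, show that two relative cohomology groups of sublevel sets of the energy are nontrivial. Morse theory then gives the critical points.

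We replace this whole chain by Lemma \ref{lem:cross}, which is proved by writing down one odd map. The lemma implies that a certain compact set of low energy cannot be moved, at low energy, to either side of a small sphere. Without a critical point of higher energy the set could be pulled inside the sphere. Without a critical point of lower energy it could be pushed outside. So both exist.

The closest earlier argument is that of Yang and Perera \cite[Theorem 2.2]{YP}, which goes back to Perera and Szulkin \cite{PS}. From it we take the device of extending a map oddly and then applying the stability and piercing properties of the index. It is used there for continuous maps of a half ball that fix the boundary, and it gives one critical point. What we add is that the map may have a singularity, provided its values near the singularity stay on one side of the sphere. This is what gives the second critical point. The principle that one linking geometry carries two critical points is older (see Schechter and Tintarev \cite{ST}), and the elementary choice of constants in Step 1 of our proof is that of \cite{P24}. We do not recover the information on critical groups in \cite{P21}, which is not part of the perturbation theorem.

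\section{Statement of results}

\subsection{The general perturbation theorem}

Let $(W,\norm{\cdot})$ be a Banach space, $(W^\ast,\dnorm{\cdot})$ its dual, and $1 < p < \infty$. For $\lambda > 0$, $\mu \in \R$, and $h \in W^\ast \setminus \set{0}$, we study the equation
\begin{equation} \label{eq}
A_p\, u = \lambda B_p\, u + f(u) + \mu\, g(u) + h.
\end{equation}
Here $A_p, B_p, f, g$ are the derivatives of functionals $I_p, J_p, F, G \in C^1(W,\R)$ that vanish at $0$, and
\begin{enumerate}
\item[$(A)$] $A_p$ is odd and $(p-1)$-homogeneous, with $(A_p\, u,u) = \norm{u}^p$,
\item[$(B)$] $B_p$ is odd and $(p-1)$-homogeneous, with $(B_p\, u,u) > 0$ for $u \ne 0$,
\item[$(F)$] $F \ge 0$, and $F(u) = o(\norm{u}^p)$ as $u \to 0$,
\item[$(G)$] $G$ is bounded on bounded sets.
\end{enumerate}
Integration along rays gives $I_p(u) = \norm{u}^p/p$ and $J_p(u) = (B_p\, u,u)/p$. Equation \eqref{eq} reads $E'(u) = 0$, where
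\[
E(u) = E_0(u) - \mu\, G(u) - (h,u), \qquad E_0(u) = I_p(u) - \lambda J_p(u) - F(u).
\]
Suppose that, for small $|\mu| + \dnorm{h}$, the functional $E$ satisfies the Palais--Smale condition $(\text{PS})_c$ for every $c$ below some number $c^\ast_{\mu,h} > 0$, and put
\[
c^\ast = \liminf_{\mu,\, \dnorm{h} \to 0}\, c^\ast_{\mu,h}.
\]

Write $\M = \set{I_p = 1}$, let $\pi$ be the radial projection onto $\M$, and put $\Psi = 1/J_p$ on $\M$ and $\Psi^a = \set{u \in \M : \Psi(u) \le a}$. With $i$ the $\Z_2$-cohomological index of Fadell and Rabinowitz \cite{FR}, define $\lambda_0 = 0$ and
\begin{equation} \label{lk}
\lambda_k = \inf \Big\{\sup_M\, \Psi : M \subset \M \text{ symmetric},\ i(M) \ge k\Big\}, \quad k \ge 1.
\end{equation}

\begin{theorem} \label{thm:main}
Let $k \ge 0$, $\lambda_k \le \lambda < \lambda_{k+1}$, and $R > 0$. Suppose that for every small $\delta > 0$ there are a compact symmetric set $C_\delta \subset \Psi^{\lambda + \delta}$ with $i(C_\delta) \ge k$ and a point $w_\delta \in \M \setminus C_\delta$ for which
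\begin{equation} \label{hyp}
\sup_{u \in A_\delta}\, E_0(Ru) \le 0, \qquad \sup_{u \in A_\delta,\, 0 \le t \le R}\, E_0(tu) < c^\ast,
\end{equation}
where $A_\delta = \set{\pi((1 - \tau)\, v + \tau w_\delta) : v \in C_\delta,\, 0 \le \tau \le 1}$, or $A_\delta = \set{w_\delta}$ if $C_\delta$ is empty. Then there is $\mu_0 > 0$ such that, whenever $|\mu| + \dnorm{h} < \mu_0$, equation \eqref{eq} has solutions $u_1, u_2$ with
\begin{equation} \label{concl}
E(u_1) < E(u_2), \qquad 0 < E(u_2) < c^\ast_{\mu,h}.
\end{equation}
Both are nontrivial if $h \ne - \mu\, g(0)$, and hence for every such $h \ne 0$ when $g(0) = 0$.
\end{theorem}

For $k \ge 1$ this is \cite[Theorem 2.1]{P24}, with fewer hypotheses. We do not need $W$ to be uniformly convex, $B_p$ to be compact, $F$ to be bounded on bounded sets, or $A_p$ and $B_p$ to satisfy H\"older type inequalities. The case $k = 0$, stated separately in \cite[Theorem 2.6]{GRMP}, is covered by the same proof.

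\begin{remark}
The condition $h \ne - \mu\, g(0)$ is tacit in \cite{P24}, where $g(0) = 0$ in every application. It cannot be omitted. Take $W = \ell^2$ with its standard basis $(e_n)$, $p = 2$, and
\[
A_2\, x = x, \quad B_2\, x = (x_n/n), \quad F(x) = (x_2^+)^4/4, \quad g \equiv e_1, \quad \lambda = 3/2.
\]
Then $\lambda_n = n$ and $(\text{PS})_c$ holds for all $c$. All hypotheses of \cite{P24} are met with $k = 1$, $C_\delta = \{\pm \sqrt{2}\, e_1\}$, $w_\delta = \sqrt{2}\, e_2$, $c^\ast_{\mu,h} = 1$, and $R$ large. Yet for $h = - \mu e_1$ the only solutions are $0$ and $e_2/2$.
\end{remark}

\subsection{Critical $p$-Laplacian problems}

Theorem \ref{thm:main} can take the place of \cite[Theorem 2.1]{P24} in each application in that paper. For completeness we carry out the principal one,
\begin{equation} \label{plap}
\left\{\begin{aligned}
- \Delta_p\, u & = \lambda\, |u|^{p-2}\, u + \mu\, |u|^{q-2}\, u + |u|^{p^\ast - 2}\, u + h && \text{in } \Omega\\
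u & = 0 && \text{on } \partial \Omega,
\end{aligned}\right.
\end{equation}
with $\Omega \subset \R^N$ a bounded domain, $1 < p < N$, $p^\ast = Np/(N-p)$, and $1 < q < p^\ast$. Let $|\cdot|_t$ be the norm of $L^t(\Omega)$. This is equation \eqref{eq} in $W = W^{1,p}_0(\Omega)$ with
\[
\norm{u} = |\nabla u|_p, \quad J_p(u) = \frac{1}{p}\, |u|_p^p, \quad F(u) = \frac{1}{p^\ast}\, |u|_{p^\ast}^{p^\ast}, \quad G(u) = \frac{1}{q}\, |u|_q^q.
\]
Conditions $(A)$, $(B)$, $(F)$, $(G)$ hold, and $g(0) = 0$. Let $S = \inf_{u \ne 0} \norm{u}^p/|u|_{p^\ast}^p$.

\begin{theorem}[cf.\ {\cite[Theorem 2.2]{P24}}] \label{thm:plap}
Let $\lambda > 0$ and suppose that
\begin{enumerate}
\item[$(i)$] $N \ge p^2$ and $\lambda$ is not a Dirichlet eigenvalue of $- \Delta_p$, or
\item[$(ii)$] $N (N - p^2) > p^2$.
\end{enumerate}
If $h \in W^{-1,p'}(\Omega) \setminus \set{0}$ and $|\mu| + \dnorm{h}$ is small enough, then \eqref{plap} has nontrivial solutions $u_1, u_2$ with $E(u_1) < E(u_2)$ and $0 < E(u_2) < S^{N/p}/N$.
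\end{theorem}

Since $L^{{p^\ast}'}(\Omega)$ embeds in $W^{-1,p'}(\Omega)$, the choice $\mu = 0$ gives \cite[Theorem 1.2]{P24}, and the further choice $p = 2$ gives Theorem \ref{thm:semi}.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We use three basic properties of the index (see \cite{FR}; they are listed in \cite[Proposition 2.1]{YP}). In them $Y$ and $Y'$ are compact symmetric subsets of Banach spaces, not containing $0$.
\begin{enumerate}
\item[$(i_1)$] {\em Monotonicity.} If there is an odd continuous map $Y \to Y'$, then $i(Y) \le i(Y')$.
\item[$(i_2)$] {\em Stability.} The suspension of $Y$ has index $i(Y) + 1$. (The empty set has index $0$, and its suspension is a pair of antipodal points.)
\item[$(i_3)$] {\em Piercing, for the radial homotopy.} If $0 < \eps < 1$ and $\set{ty : y \in Y,\, \eps \le t \le 1}$ is the union of closed symmetric sets $Y_0 \supset \eps Y$ and $Y_1 \supset Y$, then $i(Y_0 \cap Y_1) \ge i(Y)$.
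\end{enumerate}
The only other tool is the deformation lemma (see \cite[Chapter I, Section 3]{C}). As usual, $E^a = \set{u \in W : E(u) \le a}$.
\begin{enumerate}
\item[$(D)$] If $E \in C^1(W,\R)$ satisfies $(\text{PS})_c$ for all $c \in [a,b]$ and has no critical value in $[a,b]$, then $E^a$ is a strong deformation retract of $E^b$.
\end{enumerate}

Multiplying the norm by a constant affects only the value of $\mu_0$. So in this subsection we take $I_p(u) = \norm{u}^p$, and $\M$ is the unit sphere.

Let $C \subset \M$ be compact and symmetric, let $w \in \M \setminus C$, and let $0 < \rho < R$. Put $K = \set{0} \cup \set{tv : v \in C,\, t > 0}$ and
\begin{equation} \label{A}
A = \set{u \in K : \norm{u} \le R} \cup \set{R\, \pi(u + sw) : u \in K,\ s \ge 0,\ (u,s) \ne (0,0)}.
\end{equation}
Here $u + sw \ne 0$ because $-w \notin C$. The set $A$ is compact. When $C$ is a pair of points it is the boundary of a half disk, and the set $P$ below is a triangle.

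\begin{lemma} \label{lem:cross}
Let $\eta : A \times [0,1] \to W$ be continuous, with $\eta(u,0) = u$. Suppose that $\eta(A \times \set{1})$ lies on one side of the sphere $\rho \M$, that is, in $\set{\norm{u} < \rho}$ or in $\set{\norm{u} > \rho}$. Then the compact set $T = \eta(A \times [0,1]) \cap \rho \M$ satisfies
\[
i(T \cup -T) \ge i(C) + 1.
\]
\end{lemma}

\begin{proof}
In $W \times \R$, let
\[
P = \set{(u,s) : u \in K,\ s \ge 0,\ \norm{u} + s \le R},
\]
and let $\partial P$ be the part of $P$ where $s = 0$ or $\norm{u} + s = R$. Define a continuous map $\psi : \partial P \to A$ by $\psi(u,0) = u$, and $\psi(u,s) = R\, \pi(u + sw)$ when $\norm{u} + s = R$.

The set $P$ is a cone over $\partial P$ with vertex $e = (0,R/2)$. Explicitly, each $z = (u,s) \in P \setminus \set{e}$ equals $(1 - t)\, x + te$, where
\[
t = \frac{2}{R}\, \min \set{s,\, R - \norm{u} - s} \in [0,1), \qquad x = \frac{z - te}{1 - t} \in \partial P.
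\]
Put
\[
\gamma(z) = \eta(\psi(x),t), \qquad \gamma(e) = \eta(0,1).
\]
On $P \cap -P$ we have $s = 0$ and $\gamma(u,0) = u$, so $\gamma$ extends to an odd map of $P \cup -P$. This map is continuous except possibly at $\pm e$. As $z \to e$ we have $t \to 1$. Since $A$ is compact, the hypothesis on $\eta$ therefore shows that
\begin{equation} \label{sign}
\norm{\gamma} - \rho \text{ is nonzero and of constant sign in a neighborhood of } \set{\pm e}.
\end{equation}

Now $P \cup -P = \set{tz : z \in Y,\, 0 \le t \le 1}$, where $Y = \set{(u,s) \in K \times \R : \norm{u} + |s| = R}$ is the suspension of $C$. We have $\norm{\gamma} = R > \rho$ on $Y$, and $\norm{\gamma} < \rho$ on $\eps Y$ for small $\eps$ because $\gamma(0) = 0$. Let $Y_0$ and $Y_1$ be the parts of $\set{tz : z \in Y,\, \eps \le t \le 1}$ where $\norm{\gamma} \le \rho$ and $\norm{\gamma} \ge \rho$, respectively. By \eqref{sign}, these symmetric sets are closed and $\pm e \notin Y_0 \cap Y_1$. So $\gamma$ is an odd continuous map from $Y_0 \cap Y_1$ into $T \cup -T$, and $(i_1)$, $(i_3)$, $(i_2)$ give
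\[
i(T \cup -T) \ge i(Y_0 \cap Y_1) \ge i(Y) = i(C) + 1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\em Step 1: the constants.} For $u \in \M$ and $t \ge 0$,
\begin{equation} \label{ray}
E_0(tu) = t^p \left(1 - \frac{\lambda}{\Psi(u)}\right) - F(tu).
\end{equation}
Let $2 \theta = 1 - \lambda/\lambda_{k+1} > 0$. By $(F)$, there is $\rho \in (0,R)$ such that $F(u) \le \theta \norm{u}^p$ for $\norm{u} \le \rho$. Then $E_0 \ge \theta \rho^p$ on
\[
B = \set{\rho u : u \in \M,\ \Psi(u) \ge \lambda_{k+1}}.
\]
Since $c^\ast > E_0(0) = 0$ by \eqref{hyp}, we can fix $\beta > 0$ with $4 \beta \le \min \set{\theta \rho^p, c^\ast}$. Then fix a small $\delta$ with $\delta R^p/\lambda \le \beta$. Let $A$ be the set \eqref{A} for $C = C_\delta$ and $w = w_\delta$. Its second part is $R A_\delta$, and
\[
0 \in A \subset Q := \set{tu : u \in A_\delta,\ 0 \le t \le R}.
\]
We have $E_0 \le \beta$ on $A$: on the first part by \eqref{ray} and $F \ge 0$, and on the second by \eqref{hyp}. Also by \eqref{hyp}, there is $b$ with $\max \set{3 \beta,\, \sup_Q E_0} < b < c^\ast$.

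By $(G)$, $E \to E_0$ uniformly on $\set{\norm{u} \le R}$ as $|\mu| + \dnorm{h} \to 0$. So there is $\mu_0 > 0$ such that $|\mu| + \dnorm{h} < \mu_0$ implies
\[
A \subset E^{2 \beta}, \qquad B \cap E^{3 \beta} = \emptyset, \qquad Q \subset E^b, \qquad b < c^\ast_{\mu,h}.
\]
Fix such $\mu$ and $h$. Then $(\text{PS})_c$ holds for all $c \le b$, and
\begin{equation} \label{star}
\text{no homotopy within $E^{3 \beta}$ carries $A$ to one side of $\rho \M$.}
\end{equation}
Indeed, for such a homotopy the compact set $\rho^{-1} (T \cup -T) \subset \M$ has index at least $k + 1$ by Lemma \ref{lem:cross}. By \eqref{lk}, the maximum of $\Psi$ on it is at least $\lambda_{k+1}$. As $\Psi$ is even, $T$ meets $B$, although $T \subset E^{3 \beta}$.

\medskip

{\em Step 2: pushing $A$ outside.} The functional $J_p$ is continuous and homogeneous, and hence bounded on bounded sets. So by $(G)$ and the choice of $\rho$, there is $a < 0$ such that $E > a$ on $\set{\norm{u} \le \rho}$. If $[a,2 \beta]$ contained no critical value, $(D)$ would deform $A$ within $E^{2 \beta}$ into $E^a \subset \set{\norm{u} > \rho}$, contrary to \eqref{star}. Hence there is a critical point $u_1$ with $E(u_1) \le 2 \beta$.

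\medskip

{\em Step 3: pulling $A$ inside.} If $[3 \beta,b]$ contained no critical value, $(D)$ would give a retraction $r : E^b \to E^{3 \beta}$. Since $Q \subset E^b$ is star-shaped about $0$, the homotopy $\eta(u,t) = r((1 - t)\, u)$ would carry $A$ within $E^{3 \beta}$ to $r(0) = 0$, contrary to \eqref{star}. Hence there is a critical point $u_2$ with $3 \beta \le E(u_2) \le b$.

\medskip

This proves \eqref{concl}. Finally, $A_p\, 0 = B_p\, 0 = f(0) = 0$, so $E'(0) = - \mu\, g(0) - h$. Thus $0$ is not a solution when $h \ne - \mu\, g(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plap}}

We check the hypotheses of Theorem \ref{thm:main}. The compactness argument is standard, and the test sets are those of \cite{DL,P24}. Put $c_0 = S^{N/p}/N$.

\begin{lemma} \label{lem:PS}
There is $\kappa > 0$ such that $E$ satisfies {\em $(\text{PS})_c$} whenever $|\mu| + \dnorm{h} \le 1$ and $c < c_0 - \kappa\, (|\mu| + \dnorm{h})$.
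\end{lemma}

\begin{proof}
Let $E(u_j) \to c \le c_0$ and $E'(u_j) \to 0$, and fix $\nu \in (p,p^\ast)$. The term $(1/\nu - 1/p^\ast)\, |u_j|_{p^\ast}^{p^\ast}$ absorbs the lower powers, so
\[
E(u_j) - \frac{1}{\nu}\, (E'(u_j),u_j) \ge \left(\frac{1}{p} - \frac{1}{\nu}\right) \norm{u_j}^p - \norm{u_j} - \text{const}.
\]
Hence $\limsup \norm{u_j} \le L$, with $L$ independent of $c$, $\mu$, and $h$. Along a subsequence, $u_j \to u$ weakly in $W$, a.e., and in $L^t(\Omega)$ for $t < p^\ast$, and $\norm{u} \le L$.

The sequence $- \Delta_p\, u_j$ is the sum of one that converges in $W^\ast$ and one that is bounded in $L^1(\Omega)$. By Boccardo and Murat \cite[Theorem 2.1]{BM}, this implies $\nabla u_j \to \nabla u$ a.e.\ along a further subsequence. So $E'(u) = 0$. We may assume that $\norm{u_j - u}^p \to \ell$. The Br\'ezis--Lieb lemma \cite{BL}, applied in $(E'(u_j),u_j)$ and in $E(u_j)$, gives
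\[
|u_j - u|_{p^\ast}^{p^\ast} \to \ell, \qquad c = E(u) + \ell/N.
\]
In particular $\ell \ge S\, \ell^{p/p^\ast}$, so $\ell = 0$ or $\ell/N \ge c_0$. Since $\norm{u} \le L$,
\begin{align*}
E(u) = E(u) - \frac{1}{p}\, (E'(u),u) & = \frac{1}{N}\, |u|_{p^\ast}^{p^\ast} - \mu \left(\frac{1}{q} - \frac{1}{p}\right) |u|_q^q - \left(1 - \frac{1}{p}\right) (h,u)\\
& \ge - \kappa\, (|\mu| + \dnorm{h})
\end{align*}
with $\kappa$ independent of $c$, $\mu$, and $h$. For $c$ in the stated range this forces $\ell = 0$.
\end{proof}

We therefore take $c^\ast_{\mu,h} = c_0 - \kappa\, (|\mu| + \dnorm{h})$, so that $c^\ast = c_0$. The numbers $\lambda_k$, $k \ge 1$, are Dirichlet eigenvalues of $- \Delta_p$ and tend to infinity \cite[Theorem 4.6]{PAO}. Let $k \ge 0$ satisfy $\lambda_k \le \lambda < \lambda_{k+1}$, and translate $\Omega$ so that $0 \in \Omega$.

If $k \ge 1$, Degiovanni and Lancelotti \cite[Theorem 2.3]{DL} provide a compact symmetric set $C \subset \Psi^{\lambda_k}$ of index $k$ that is bounded in $L^\infty(\Omega) \cap C^1_{\text{loc}}(\Omega)$. If $k = 0$, let $C = \emptyset$. Take a smooth $\chi : \R^N \to [0,1]$ with $\chi = 0$ for $|x| \le 1$ and $\chi = 1$ for $|x| \ge 2$, and put $\chi_r = \chi(\cdot/r)$. Uniformly in $v \in C$, as $r \to 0$,
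\[
\norm{\chi_r v}^p \le p + O(r^{N-p}), \qquad |\chi_r v|_p^p \ge p/\lambda_k - O(r^N).
\]
So for small $r$ the compact symmetric set $C^r = \set{\pi(\chi_r v) : v \in C}$ satisfies
\begin{equation} \label{Cr}
i(C^r) \ge k, \qquad \Psi \le \lambda_k + O(r^{N-p}) \text{ on } C^r.
\end{equation}

Next cut off the Aubin--Talenti function $(1 + |x/\eps|^{p/(p-1)})^{-(N-p)/p}$ at scale $r$ and normalize it, to get $w = w_{\eps,r} \in \M$ supported in $\set{|x| < r}$. For small $\eps/r$ the classical estimates (see \cite{GV,PZ}; the dependence on $r$ follows by scaling) read
\begin{equation} \label{bubble}
\frac{\norm{w}^p}{|w|_{p^\ast}^p} \le S + c_1 \left(\frac{\eps}{r}\right)^{\frac{N-p}{p-1}}, \qquad \frac{|w|_p^p}{|w|_{p^\ast}^p} \ge \begin{cases}
c_2\, \eps^p & \text{if } N > p^2\\
c_2\, \eps^p \log (r/\eps) & \text{if } N = p^2,
\end{cases}
\end{equation}
with constants $c_1, c_2 > 0$. We will take $C_\delta = C^r$ and $w_\delta = w_{\eps,r}$ with $r$ and $\eps/r$ small. In particular, $r$ will be so small that $C^r \subset \Psi^{\lambda + \delta}$.

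By \eqref{Cr}, H\"older's inequality, and \eqref{bubble}, there is $\sigma > 0$, independent of $r$ and $\eps$, such that $|v|_{p^\ast} \ge \sigma$ for all $v \in C^r \cup \set{w}$. Each $u \in A_\delta$ is $w$ or has the form $sv + tw$ with $v \in C^r$, $s, t \ge 0$, and $s + t \ge 1$. Since $v$ and $w$ have disjoint supports, $|u|_{p^\ast} \ge \sigma/2$. Thus
\[
E_0(Ru) \le R^p - (R \sigma/2)^{p^\ast}/p^\ast \le 0
\]
for a large $R$ independent of $\delta$. This is the first inequality in \eqref{hyp}.

For the second, put
\[
m(u) = \max_{t \ge 0}\, E_0(tu) = \frac{1}{N} \left(\frac{(\norm{u}^p - \lambda\, |u|_p^p)^+}{|u|_{p^\ast}^p}\right)^{N/p}.
\]
As $E_0(sv + tw) = E_0(sv) + E_0(tw)$, it is enough to arrange that
\begin{equation} \label{goal}
\sup_{v \in C^r}\, m(v) + m(w) < c_0,
\end{equation}
where the supremum is read as $0$ if $k = 0$.

Suppose that $\lambda > \lambda_k$. Fix $r$ so small that $\Psi \le \lambda$ on $C^r$; then $m = 0$ there. In both cases of the theorem $N \ge p^2$, so $(N-p)/(p-1) \ge p$, with equality only when $N = p^2$. Hence \eqref{bubble} gives $m(w) < c_0$ for small $\eps$.

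Suppose that $\lambda = \lambda_k$. Then $\lambda$ is an eigenvalue, so $(ii)$ holds and there is $\alpha$ with
\[
\frac{p^2}{N (N - p)} < \alpha < \frac{N - p^2}{N - p} < 1.
\]
Take $r = \eps^\alpha$. The lower bound on $\alpha$ and \eqref{Cr} give $\sup_{C^r} m = O(r^{N(N-p)/p}) = o(\eps^p)$. The upper bound gives $(\eps/r)^{(N-p)/(p-1)} = o(\eps^p)$, so \eqref{bubble} yields $m(w) \le c_0 - c_3\, \eps^p$ for some $c_3 > 0$. Again \eqref{goal} holds for small $\eps$.

Theorem \ref{thm:main} now applies, and since $c^\ast_{\mu,h} < c_0$ it gives Theorem \ref{thm:plap}. \qed

\end{document}
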